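\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\BB}{\mathbb B}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cost}{\mathsf c}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Id}{Id}
\allowdisplaybreaks

\title{\bf The optimal error in the $p$-Wasserstein asymptotics for empirical
measures of diffusions on four dimensional closed manifolds}
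\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a possibly non-symmetric diffusion on a closed weighted Riemannian
manifold of dimension four. For every $p\in(1,\infty)$, we prove that the
$p$-Wasserstein cost between its empirical measure at time $T$ and its invariant
measure, divided by $(\log T/T)^{p/2}$, converges in $L^1$ to an explicit constant
with an error of exact order $1/\log T$. This sharpens, and extends to all $p>1$,
the bound $\sqrt{\log\log T/\log T}$ of Trevisan, Wang and Zhu for the mean
quadratic cost.
\end{abstract}

\section{Introduction and main result}

Let $M$ be a smooth, closed and connected Riemannian manifold of dimension $d$, with
distance $\rho$. Fix $V\in C^2(M)$ such that $\mu:=\e^V\vol$ has mass one, and a $C^1$
vector field $Z$ with $\dv_\mu Z:=\e^{-V}\dv(\e^VZ)=0$. The diffusion $(X_t)_{t\ge0}$
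with generator
$$L:=\hat L+Z,\qquad \hat L:=\Delta+\nabla V\cdot\nabla,$$
has invariant measure $\mu$. We ask how fast its empirical measure
$$\mu_T:=\frac1T\int_0^T\delta_{X_t}\dd t$$
approaches $\mu$ in the Wasserstein distance $\W_p$. We write $\E^x$ for the expectation
when $X_0=x$.

By \cite{WZ,W,WWZ}, for a range of exponents $p$ the cost $\E^x[\W_p^p(\mu_T,\mu)]$ has
order $T^{-p/2}$ if $d\le3$, $(\log T/T)^{p/2}$ if $d=4$, and $T^{-p/(d-2)}$ if $d\ge5$.
From now on we work in the critical dimension $d=4$ and set
$$\mathcal W_{p,T}:=\Big(\frac T{\log T}\Big)^{p/2}\W_p^p(\mu_T,\mu).$$
Trevisan, Wang and Zhu \cite{TWZ} stated the conjecture that $\E^x[\mathcal W_{p,T}]$
converges for every $p$, and proved for $p=2$ that
\begin{equation}\label{TWZ}
\sup_{x\in M}\Big|\E^x[\mathcal W_{2,T}]-\frac{\vol(M)}{8\pi^2}\Big|
\le C\sqrt{\frac{\log\log T}{\log T}}.
\end{equation}

More is known for the analogous problem of matching $n$ independent points in dimension
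two. For the quadratic cost, the limit was found in \cite{AST}, the analogue of
\eqref{TWZ} in \cite{AG}, the relative error $\log\log n/\log n$ in \cite{GHO}, and the
second term of the expansion, of relative order $1/\log n$, in \cite{Xu}. For $p\ne2$ the
approximating PDE is nonlinear and couples all scales. Armegioiu, Goldman, Grotto and
Trevisan \cite{AGGT} recently determined the limit on the flat torus for all $p\ge1$; see
also \cite{HWWM}. Their theorem gives no rate, and we know of no sharp error bound for
$p\neq2$ in either problem.

Here we determine the exact order of the error, for all $p\in(1,\infty)$. Let $y$ be the
solution, analytic at $r=0$, of
\begin{equation}\label{ODE}
2ry'=(1+y)^2\big[(p-1-y^2)r^2-2y(y-1)\big],\qquad y(0)=1,
\end{equation}
and define
$$\mathsf a_p:=\lim_{r\to\infty}r^{p-2}\exp\Big(\int_0^r\frac{1-y(s)^2}s\dd s\Big),\qquad
\cost(L,p):=\frac{\mathsf a_p}{(8\pi^2)^{p/2}}\int_M\e^{(1-p/2)V}\dd\vol.$$
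We check in Section \ref{S2} that $y$ exists on $[0,\infty)$ and that
$\mathsf a_p\in(0,\infty)$.

\begin{theorem}\label{T1}
Let $d=4$ and $1<p<\infty$. There are $c,C,T_0\in(0,\infty)$ such that, for all
$T\ge T_0$ and $x\in M$,
\begin{equation}\label{main}
\frac c{\log T}\le\inf_{a\in\R}\E^x\big|\mathcal W_{p,T}-a\big|
\le\E^x\big|\mathcal W_{p,T}-\cost(L,p)\big|\le\frac C{\log T}.
\end{equation}
In particular, uniformly in $x$,
\begin{equation}\label{mean}
\E^x[\W_p^p(\mu_T,\mu)]
=\cost(L,p)\Big(\frac{\log T}T\Big)^{p/2}\Big(1+O\Big(\frac1{\log T}\Big)\Big).
\end{equation}
\end{theorem}

For $p=2$ we have $y\equiv1$ and $\mathsf a_2=1$, so \eqref{mean} improves \eqref{TWZ}. The
constant never depends on $Z$, but it depends on $V$ unless $p=2$. The error in
\eqref{mean} is optimal too. Indeed, multiplying the metric by $\lambda^2$ and $L$ by
$\lambda^{-2}$ turns $\E^x[\mathcal W_{p,T}]/\cost(L,p)$ into
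$(1-2\log\lambda/\log T)^{p/2}\,\E^x[\mathcal W_{p,T/\lambda^2}]/\cost(L,p)$, which for large
$\lambda$ differs from $1$ by exactly the order $1/\log T$. We do not treat $p=1$, where
the ellipticity used below degenerates, and we do not prove that $\log T$ times the error
in \eqref{mean} converges.

The proof builds an explicit transport map, from coarse to fine scales, together with a
potential certifying that it is almost optimal. In Section \ref{S2} we solve a Bellman
equation in the logarithmic scale. This equation and its self-similar solution are the
four dimensional versions of those found in \cite{AGGT}. We add a barrier, which keeps the
construction away from the point where $|\xi|^p$ is degenerate. In Section \ref{S3} we
couple $\mu_T$ with a Gaussian free field on all scales down to $T^{-1/2}$. In Section
\ref{S4} we solve the Gaussian problem approximately, by a recursion in the spirit of
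\cite{AGGT} and of the proxy correctors of \cite{CMOW,MOW}. In Section \ref{S5} we turn the
resulting flux into a map by a Dacorogna--Moser flow, as in \cite{AST,AG}, but run along
the scales as in \cite{KM}. Section \ref{S6} concludes.

\paragraph{Conventions.}
Throughout, $T$ is large and
$$n:=\lfloor\log_4T\rfloor,\qquad\ell_k:=2^{-k},\qquad\sigma:=\e^{-V/2},\qquad
\bar p:=p\wedge2,\qquad\ang\xi:=(1+|\xi|^2)^{1/2}.$$
The symbols $\les$, $\sim$ and $O(\cdot)$ involve deterministic constants. These depend
only on $M$, $p$, a bound for $\|V\|_{C^2}+\|Z\|_{C^1}$, and the exponents and orders of
differentiation in play. They never depend on $T$, on scale indices or on the starting
point. We embed $M$ isometrically in some $\R^N$, identify distributions with their
densities with respect to $\vol$, and let $(-\Delta)^{-1}$ vanish on constants.

For a random field on $M$, $\|\cdot\|_q$ is the norm of $L^q(\PP\otimes\mu)$. We write
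$$\mathcal A\preceq\mathcal B\quad\text{or}\quad\mathcal A=\cO(\mathcal B)
\qquad\text{if}\qquad\big\||\mathcal A|/\mathcal B\big\|_q\les1\ \text{ for every }q<\infty,$$
and $\mathcal A\asymp\mathcal B$ if also $\mathcal B\preceq\mathcal A$. By H\"older's
inequality such bounds can be chained, multiplied and raised to positive powers. By
Minkowski's inequality, $\mathcal A_i\preceq c_i\mathcal B$ with deterministic $c_i$ implies
$\sum\mathcal A_i\preceq(\sum c_i)\mathcal B$, and likewise for integrals.

\section{The effective cost}\label{S2}

For positive definite $4\times4$ matrices $A,B$, and with $\dd\theta$ the uniform
probability on $S^3$, put
$$\mathcal H(A):=\int_{S^3}\frac{\dd\theta}{\theta\cdot A^{-1}\theta},\qquad
\Sigma(B):=\int_{S^3}\frac{B\theta\otimes B\theta}{(\theta\cdot B\theta)^2}\dd\theta.$$
Then $D\mathcal H(A)=\Sigma(A^{-1})$, and the Cauchy--Schwarz inequality gives
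\begin{equation}\label{min}
A:\Sigma(B)\ge\mathcal H(A),\quad\text{with equality if $B$ is a multiple of $A^{-1}$.}
\end{equation}
Let $w(t,\xi):=(t+|\xi|^2)^{1/2}$. A smooth function $\mathcal G$ on $(0,\infty)\times\R^4$
is \emph{of order $m$} if $\mathcal G(\lambda^2t,\lambda\xi)=\lambda^m\mathcal G(t,\xi)$ and
$|\partial_t^iD^j\mathcal G|\les w^{m-2i-j}$ for all $i,j$, where $D=D_\xi$. We often use
\begin{equation}\label{peetre}
w(t,\xi')^{\pm1}\le(1+|\xi-\xi'|)\,w(t,\xi)^{\pm1},\qquad t\ge1.
\end{equation}

\begin{proposition}\label{P2}
There is a function $F$ of order $p$, radial in $\xi$, such that
\begin{equation}\label{F}
\partial_tF=\tfrac12\mathcal H(D^2F),\quad D^2F\sim w^{p-2}\Id,\quad
\big|F-|\xi|^p\big|\les tw^{p-2},\quad F(t,0)=\mathsf a_pt^{p/2}.
\end{equation}
Moreover, there are $\alpha\in(0,\frac12)$ and a radial function $U$ of order $-\beta$, where
$\beta:=|p-2|+2\alpha$, such that
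\begin{equation}\label{U}
U\sim w^{-\beta},\qquad\partial_tU-\tfrac12\Sigma\big((D^2F)^{-1}\big):D^2U=\alpha w^{-2}U.
\end{equation}
\end{proposition}

The strict inequality $\beta>|p-2|$ is what will make the errors integrable.

\begin{proof}
\emph{Step 1: the function $y$.} In the variable $s=r^2$, \eqref{ODE} is the Briot--Bouquet
equation $s\dot y=-2(y-1)+(p-2)s+\text{higher order terms}$. So it has a unique analytic
solution $y=1+(p-2)r^2/3+\dots$ near $0$. For $p\neq2$, the sign of the right hand side at
$y=1$ and at $y=\sqrt{p-1}$ keeps $y$ strictly between these values for $r>0$. Hence $y$ is
global. If $p>2$ then $y'>0$, since at a first zero of $y'$ we would have
$y''=(1+y)^2(p-1-y^2)>0$.

Let $\vartheta:=r\frac{\mathrm d}{\mathrm dr}$. Comparison with $\pm Cr^{-2}$ shows that, on
$[1,\infty)$,
\begin{equation}\label{stiff}
\vartheta v=-(r^2m(r)+O(1))v+O(1),\quad\inf m>0\qquad\Longrightarrow\qquad v=O(r^{-2}).
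\end{equation}
This applies to $v=y-\sqrt{p-1}$ and then, differentiating the equation, to
$\vartheta v,\vartheta^2v,\dots$ in turn. Thus $\vartheta^j(y-\sqrt{p-1})=O(r^{-2})$ for all
$j\geq0$, and $\mathsf a_p\in(0,\infty)$.

\emph{Step 2: the function $F$.} With $h:=2y/(1+y)$, equation \eqref{ODE} reads
\begin{equation}\label{h}
rh'=(p-1-y^2)r^2-h(y^2-1).
\end{equation}
Define
$$b(r):=p\,\mathsf a_p\exp\int_0^r\frac{y^2-1}s\dd s,\qquad\Phi:=\frac{(r^2+h)b}p,\qquad
F(t,\xi):=t^{p/2}\Phi(|\xi|/\sqrt t).$$
By \eqref{h}, $\Phi'=rb$, whence $\Phi''=y^2b$ and $p\Phi-r\Phi'=hb$. If $A$ has eigenvalues
$(a,b,b,b)$, then
\begin{equation}\label{Hab}
\mathcal H(A)=\frac2\pi\int_0^\pi\frac{\sin^2\phi\dd\phi}{a^{-1}\cos^2\phi+b^{-1}\sin^2\phi}
=\frac{2b\sqrt a}{\sqrt a+\sqrt b},
\end{equation}
which equals $hb$ for $a=y^2b$. This proves the equation for $F$. By Step 1, $\Phi$ is a
smooth function of $r^2$, $b\sim\ang r^{p-2}$, and for $r\ge1$ we have
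$\Phi=r^p+O(r^{p-2})$ and $\vartheta^j\Phi=O(r^p)$. The rest of \eqref{F} and the bounds on
$D^jF$ follow. Time derivatives are bounded using the equation.

\emph{Step 3: the function $U$.} The derivatives of \eqref{Hab} in $a$ and in $b$ are
$$d_1:=\frac1{y(1+y)^2},\qquad d_2:=y^2(2y+1)d_1.$$
So, for $U=t^{-\beta/2}u(|\xi|/\sqrt t)$, the equation in \eqref{U} becomes
$$\mathcal Tu+\Big(\beta+\frac{2\alpha}{1+r^2}\Big)u=0,\qquad
\mathcal Tu:=d_1u''+\Big(\frac{d_2}r+r\Big)u'=\frac{d_1}{\varrho}(\varrho u')',$$
where $\varrho>0$ and $\varrho\sim r^3$ near $0$. Let $u$ be the solution which is analytic
in $r^2$ near $0$, with $u(0)=1$. As long as $u>0$ we have $(\varrho u')'\le0$, so that
$g:=-ru'/u\ge0$, and
\begin{equation}\label{ric}
d_1rg'=d_1(g^2+g)-d_2g+r^2(\beta-g)+\frac{2\alpha r^2}{1+r^2}.
\end{equation}

We claim that for $\alpha=0$ the function $u$ is positive and $g$ is bounded. If $p\le2$,
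then $u=hb/b(0)$, because $\partial_tF$ solves the linearized equation, and the claim
follows from Step 1. If $p>2$, let $u_1:=b^{-3}$ and $g_1:=-ru_1'/u_1=3(y^2-1)$. We have
$d_1rg_1'=3rh'$ and $h=2y^2(1+y)d_1$, and \eqref{h} gives
$r^2(p-2-g_1)\le rh'+h(y^2-1)$. Therefore
\begin{align*}
r^2\Big(\frac{\mathcal Tu_1}{u_1}+p-2\Big)&=d_1(g_1^2+g_1-rg_1')-d_2g_1+r^2(p-2-g_1)\\
&\le d_1(y^2-1)(8y^2-4y^3-6)-2rh'\le0,
\end{align*}
since $8y^2-4y^3\le128/27<6$. Thus $\varrho(u'u_1-uu_1')$, which vanishes at $0$, is
nondecreasing as long as $u>0$. Hence $u/u_1$ is nondecreasing, $u>0$ and $g\le g_1$. The
claim is proved.

Choose $\bar g>|p-2|+2+\sup g|_{\alpha=0}$, and then $R$ such that the right hand side of
\eqref{ric} is negative when $g=\bar g$, $r\ge R$ and $\alpha\le\frac12$. By continuous
dependence, $u>0$ and $g<\bar g$ on $[0,R]$ for some small $\alpha>0$. By the choice of $R$,
both persist on $[0,\infty)$. Now \eqref{stiff} gives $\vartheta^j(g-\beta)=O(r^{-2})$ for
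all $j$. So $u\sim\ang r^{-\beta}$, and $U$ is of order $-\beta$ as in Step 2.
\end{proof}

Being radial, $F$ extends to $\xi\in\R^N$ with the same bounds on its derivatives.

\section{Gaussian approximation of the empirical measure}\label{S3}

We use the following facts of semiclassical calculus; see \cite[Chapter 14]{Zw} and
\cite[Section 2]{BGT}. Call \emph{operator at scale $\ell$} a compactly microlocalized
semiclassical pseudodifferential operator with parameter $\ell\in(0,1]$. Examples are the
quantization $\Op_\ell(\mathsf m)$ of $\mathsf m\in C_c^\infty(T^*M)$, and
$\chi(\ell\sqrt{-\Delta})$ for $\chi\in C_c^\infty(0,\infty)$, whose principal symbol is
$\chi(|\xi|)$. The class is stable under products, adjoints and composition with
$\ell\nabla$. These operations multiply the principal symbols, conjugate them, and multiply
them by $\mathrm i\xi$, respectively. An operator with zero principal symbol is $\ell$ times
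an operator of the class. The kernel $\mathsf k$ of an operator with principal symbol
$\mathsf m$ satisfies
\begin{equation}\label{kernel}
|\mathsf k(x,z)|\les\ell^{-4}\Big(1+\frac{\rho(x,z)}\ell\Big)^{-5},\qquad
\mathsf k(x,x)=\frac1{(2\pi\ell)^4}\Big(\int_{T_x^*M}\mathsf m(x,\xi)\dd\xi+O(\ell)\Big).
\end{equation}
In particular, these operators are bounded on every $L^q$, uniformly in $\ell$.

Fix $0\le\chi\in C_c^\infty(\frac12,2)$ with $\sum_{k\in\mathbb Z}\chi(2^{-k}\,\cdot)^2=1$ on
$(0,\infty)$. Put $\Pi_k:=\chi(\ell_k\sqrt{-\Delta})$ for $k\ge1$, and
$\Pi_0:=(1-\sum_{k\ge1}\Pi_k^2)^{1/2}$, which has finite rank. With $\hat P_t:=\e^{t\hat L}$,
let
$$\eta:=\sqrt T(\mu_T-\mu),\qquad\tilde u_k\mu:=\hat P_{\ell_k^2}^*\mu_T,\qquad
\eta_k:=\sqrt T(\tilde u_k-1)\e^V.$$

\begin{proposition}\label{P3}
Given $T$ and $x_0\in M$, one can construct on one probability space the diffusion started
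at $x_0$ and independent centered Gaussian fields $(\Gamma_k)_{k\ge0}$ with covariances
$2\Pi_k^2(-\Delta)^{-1}$, so that the following holds with $\Gamma:=\sum_k\Gamma_k$. For every
$q\in[2,\infty)$ there is $\delta\in(0,1)$ such that, for $1\le k\le n$,
\begin{align}
\ell_k\|\eta_k\|_q&\les1,\label{a}\\
\ell_i\|\Pi_i(\eta-\eta_k)\|_q&\les2^{i-k},&&i\le k,\label{b}\\
\ell_i\|\Pi_i\eta\|_q&\les2^{(1-\delta)(i-n)},&&i>n,\label{c}\\
\ell_i\|\Pi_i(\eta-\e^{V/2}\Gamma)\|_q&\les2^{-\delta i}+2^{-\delta(n-i)},&&i\le n.\label{d}
\end{align}
\end{proposition}

Until the last step of the proof, $X$ is stationary. We drive it by a Brownian motion
$\mathbf b$ in $\R^N$, projected on the tangent spaces. Let $h=(-L)^{-1}g$ denote the
solution of $-Lh=g-\mu(g)$ with $\mu(h)=0$. For smooth $g$, It\^o's formula gives
\begin{equation}\label{ito}
\eta(g)=\sqrt{2/T}\int_0^T\nabla h(X_t)\cdot\mathrm d\mathbf b_t+T^{-1/2}\big(h(X_0)-h(X_T)\big).
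\end{equation}
The energy estimate, elliptic regularity, and duality with $\hat L-Z$ give respectively
\begin{equation}\label{ell}
\|h\|_{H^1}\les\|g\|_{H^{-1}},\qquad\|h\|_{W^{2,q}}\les\|g\|_{L^q},\qquad
\|h\|_{L^2}\les\|g\|_{H^{-2}}.
\end{equation}
We have the moment bounds
\begin{equation}\label{mom}
\|\eta(g)\|_{L^2(\PP)}\les\|g\|_{H^{-1}},\qquad
\|\eta(g)\|_{L^q(\PP)}\les\|g\|_{H^{-1}}+T^{-1/2}\|g\|_{L^2}.
\end{equation}
The first follows from \eqref{ito}. The second follows from the Bernstein inequality
\cite[Lemma 2.6]{TWZ}, which for $d=4$ states that
$$\PP(|\eta(g)|>s)\le2\exp\Big(-\frac{c\,s^2}{\|g\|_{H^{-1}}^2+T^{-1/2}\|g\|_{L^2}\,s}\Big).$$

\subsection{Coupling with a white noise}

The next lemma combines the idea of Knight's theorem on orthogonal martingales \cite{Kn}
with the parking rule of Konheim and Weiss \cite{KW}.

\begin{lemma}\label{L3}
There is an $\R^N$-valued white noise $W$ on $(M,\mu)$ with the following property. Let
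$T^{-1/2}\le\ell\le1$, let $\mathfrak H$ be a separable Hilbert space, and let
$\Xi:M\to\mathfrak H^N$ satisfy $|\Xi|\le1$ and $|\Xi(z)-\Xi(z')|^2\le\rho(z,z')/\ell$. Then
$$\E\Big|T^{-1/2}\int_0^T\Xi(X_t)\cdot\mathrm d\mathbf b_t-W(\Xi)\Big|^2\les(\ell\sqrt T)^{-1/8}.$$
\end{lemma}

\begin{proof}
Triangulate $M$. Each simplex is a bi-Lipschitz image of $[0,1]^4$, and the cube is filled
by the Hilbert curve, which is $\frac14$-H\"older, measure preserving, and injective off a
null set. Run through the simplices one after another and cut the curve into
$K:=\lceil T^2\rceil$ pieces of equal $\mu$-measure. Up to null sets this partitions $M$ into
cells $Q_i$, $i\in\mathbb Z/K\mathbb Z$. An \emph{arc} of $m$ consecutive cells has diameter
$\les(m/K)^{1/4}$, unless it contains one of $O(1)$ exceptional cells.

Give each cell the capacity $T/K$. While $X_t\in Q_i$, credit the elapsing time to the first
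cell $\iota_t$ among $i,i+1,\dots$ which is not yet full. At time $T$ all cells are exactly
full. The coordinates of the martingales $\int_0^\cdot1_{\{\iota_t=i\}}\dd\mathbf b_t$ are
orthogonal, and each has bracket $T/K$ at time $T$. By the exponential martingale, their
terminal values are independent $\mathcal N(0,T/K)$ variables. Adding independent noise,
we obtain a white noise with $W(1_{Q_i})=T^{-1/2}\int_0^T1_{\{\iota_t=i\}}\dd\mathbf b_t$. If
$\Xi_i$ is the $\mu$-average of $\Xi$ on $Q_i$, the expectation to be bounded equals
\begin{equation}\label{err}
\frac1T\,\E\int_0^T|\Xi(X_t)-\Xi_{\iota_t}|^2\dd t+\sum_i\int_{Q_i}|\Xi-\Xi_i|^2\dd\mu.
\end{equation}

Put $r:=\ell\sqrt T$, which we may assume large, and $m:=\lceil r^2\rceil$,
$\theta:=r^{-1/8}$, $T':=(1-\theta)T$. Call $Q_i$ \emph{bad} if it lies in an arc $\mathcal I$
of at least $m$ cells with $\mu_{T'}(\mathcal I)\ge(1+\theta)\mu(\mathcal I)$. Suppose that
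$Q_i,\dots,Q_{i+m-1}$ are full at some time $t\le T'$, and let $\mathcal I$ be the maximal arc
of full cells containing them. The cell preceding $\mathcal I$ is not full, so all the time
credited to $\mathcal I$ was spent in $\mathcal I$. Thus
$T'\mu_{T'}(\mathcal I)\ge T\mu(\mathcal I)$, and $Q_i$ is bad.

By \eqref{mom} and the embedding $L^{4/3}\subset H^{-1}$, for every Borel set $A$ the
variances of $\mu_T(A)$ and $\mu_{T'}(A)$ are $\les T^{-1}\mu(A)^{3/2}$. Suppose that an arc
of between $m'$ and $2m'$ cells makes $Q_i$ bad. Enlarge it so that its ends lie in
$i+\lceil\theta m'/8\rceil\mathbb Z$. This adds at most $\theta m'/4$ cells, and yields one
of $O(\theta^{-2})$ arcs $\mathcal I'$, with
$\mu_{T'}(\mathcal I')\ge(1+\theta/2)\mu(\mathcal I')$. By Chebyshev's inequality each such
event has probability $\les\theta^{-2}(m')^{-1/2}$. Summing over $m'=m,2m,4m,\dots$ gives
$$\PP(Q_i\text{ is bad})\les\theta^{-4}r^{-1}=r^{-1/2}.$$
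Since $\|\mu_T(Q_i)\|_{L^2(\PP)}\les1/K$, the expected fraction of time spent in bad cells
is $\les r^{-1/4}$. The cells within $m$ steps of an exceptional one have measure
$\les m/K\les r^{-2}$. At all remaining times $t\le T'$, the first integrand in \eqref{err}
is $\les(m/K)^{1/4}/\ell\les r^{-1/2}$. The sum in \eqref{err} is $\les r^{-1}$. Hence
\eqref{err} is $\les\theta+r^{-1/4}\les r^{-1/8}$.
\end{proof}

\subsection{Proof of Proposition \ref{P3}}

\emph{Step 1: \eqref{a}--\eqref{c}.} The kernel of $\hat P_{\ell_k^2}$ has mass one and is
$\les\ell_k^{-4}$. So its $L^{4/3}$ norm is $\les\ell_k^{-1}$ and its $L^2$ norm is
$\les\ell_k^{-2}$, and \eqref{mom} gives \eqref{a}. Next let $\ell:=\ell_i$ and
$g_x:=\ell\,\Pi_i(x,\cdot)$, so that $\|g_x\|_{H^s}\les\ell^{-1-s}$ for all $s$. By the
spectral theorem, $g_x-\hat P_{\ell_k^2}g_x$ has $H^{-1}$ norm $\les\ell_k/\ell$ and $L^2$
norm $\les1/\ell$, which gives \eqref{b}. For $i>n$, \eqref{mom} bounds $\eta(g_x)$ by $O(1)$
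in $L^2$ and by $O(2^{i-n})$ in $L^{2q}$. Interpolation gives \eqref{c}.

\emph{Step 2: \eqref{d}.} Define $\Gamma(g):=\sqrt2\,W(\sigma\nabla(-\Delta)^{-1}g)$. Its
covariance is $2(-\Delta)^{-1}$, so on an extension of the probability space it splits as
$\sum_k\Gamma_k$. For $i\le n$, both $\eta(g_x)$ and $\Gamma(\e^{V/2}g_x)$ are $\cO(1)$. By
interpolation it suffices to treat $q=2$.

Let $h_x:=(-L)^{-1}g_x$ and $\Xi(z):=(x\mapsto\nabla h_x(z))\in L^2(M)^N$. The pairing of
$\Xi$ with a unit vector $v\in L^2$ is $\ell\,\nabla(-L)^{-1}\Pi_iv$. Since
$\|\Pi_iv\|_{L^8}\les\ell^{-3/2}$, \eqref{ell} and the Sobolev embeddings bound this function
by $O(\ell^{-1/2})$ in $C^{1/2}$ and by $O(\ell)$ in $L^4$. Averaging over balls of radius
$\ell$ then bounds it by $O(1)$ in $L^\infty$. So Lemma \ref{L3} applies to a constant
multiple of $\Xi$, and by \eqref{ito}
$$\int_M\E\big|\eta(g_x)-\sqrt2\,W(\nabla h_x)\big|^2\mu(\mathrm dx)\les2^{-(n-i)/8}.$$
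Moreover,
$$-\Delta(\e^{V/2}h_x)-\e^{V/2}g_x=\e^{V/2}\big(Zh_x-\mu(g_x)\big)-h_x\Delta\e^{V/2}$$
has $H^{-1}$ norm $\les\|h_x\|_{L^2}+|\mu(g_x)|\les\|g_x\|_{H^{-2}}\les\ell$. Hence
$\|\nabla h_x-\sigma\nabla(-\Delta)^{-1}(\e^{V/2}g_x)\|_{L^2}\les\ell$, and \eqref{d} follows.

\emph{Step 3: the starting point.} By Doeblin's condition, the diffusion $X'$ started at
$x_0$ can be coupled with $X$ so that the two agree after a time $\tau$ with
$\PP(\tau>t)\les\e^{-ct}$. Let $\eta'$ be defined from $X'$. Each of \eqref{a}--\eqref{d}
involves $\eta$ only through $\eta(\mathsf k(x,\cdot))$, for a kernel such that
$$|\mathsf k|\les\ell^{-4},\qquad
\int|\mathsf k(x,z)|\,\mu(\mathrm dx)+\int|\mathsf k(x,z)|\,\mu(\mathrm dz)\les1.$$
Here $\ell=\ell_k$ in \eqref{a} and $\ell=\ell_i$ otherwise. The transition density of $L$ is
$\les t^{-2}$ for $t\le1$. So for any initial law,
$\mathcal A(x):=\int_0^1|\mathsf k(x,X_t)|\dd t$ has mean
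$\les\int_0^1(\ell^{-4}\wedge t^{-2})\dd t\les\ell^{-2}$, and Kac's moment formula gives
$\mathcal A\preceq\ell^{-2}$. Also $\|\mathcal A\|_1\les1$. By interpolation,
$\|\mathcal A\|_{2q}\les\ell^{\delta-2}$ for some $\delta>0$. Summing over the unit time
intervals which start before $\tau$, with the Cauchy--Schwarz inequality, we obtain
$$\ell\,\big\|(\eta'-\eta)(\mathsf k(x,\cdot))\big\|_q\les T^{-1/2}\ell^{\delta-1}.$$
For $\delta$ small this is dominated by the right hand sides of \eqref{a}--\eqref{d}. \qed

\section{Asymptotics for the Gaussian problem}\label{S4}

Let $\kappa:=\log2/(4\pi^2)$ and $t_k:=1+\kappa(n-k)$ for $0\le k\le n$. Given vector fields
$J_k$, we write
$$I_k:=J_{k+1}-J_k,\qquad w_k:=w(t_k,J_k),\qquad\Lambda_k:=1+\frac{\sqrt n}{w_k},\qquad
\omega_k:=n^{p/2-1}\Lambda_k^{|p-2|+\alpha}.$$

\begin{proposition}\label{P4}
There are smooth random vector fields $J_0=0,J_1,\dots,J_n$ and random $C^2$ functions
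$\varphi_0,\dots,\varphi_{n-1}$, with sum $\varphi$, which have the following properties.
\begin{enumerate}
\item[(i)] $-\dv I_k=\Gamma_{k+1}$, and $I_k$ is the divergence of a $2$-tensor of size
$\cO(\ell_k)$. Moreover $\nabla J_k\preceq2^k$, $J_k-J_m\preceq\sqrt{k-m}$ for $m<k$, and
$\nabla^i\varphi_k\preceq\ell_k^{1-i}w_k^{p-2}$ for $i\le2$.
\item[(ii)] $\|\omega_k\|_q\les n^{p/2-1}$ for $1\le q<\beta/(\beta-\alpha)$.
\item[(iii)] $\E\big|\mu(F(1,\sigma J_n))-\cost(L,p)(\log T)^{p/2}\big|\les n^{p/2-1}$.
\item[(iv)] For every $\eps>0$,
\begin{gather}
\nabla\varphi-DF(1,\sigma J_n)\preceq w_n^{p-2}\Lambda_n^{(p-2)^++\eps},\label{EL}\\
\Upsilon(x):=\sup_{|v|\le\operatorname{diam}M}
\frac{|\varphi(\exp_xv)-\varphi(x)-\nabla\varphi(x)\cdot v|}{\ell_n(1+|v|/\ell_n)^{1+\eps}}
\preceq w_n(x)^{p-2}.\label{Tay}
\end{gather}
\end{enumerate}
\end{proposition}

Property (i) implies $w_k\preceq\sqrt n$. Since also $n\les(k+1)t_k$, we get
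\begin{equation}\label{weights}
w_k\asymp\sqrt n/\Lambda_k,\qquad\omega_k\asymp w_k^{p-2}\Lambda_k^{2(p-2)^++\alpha},\qquad
\Lambda_k\les\sqrt{k+1}.
\end{equation}

\subsection{Construction and proof of (i)}

Fix a set $\mathcal K=\{c\Id\le B\le c^{-1}\Id\}$ of symmetric $N\times N$ matrices which
contains all values of $w^{p-2}(D^2F)^{-1}$. For $B$ in a neighborhood of $\mathcal K$, let
$B_x$ be its compression to $T_xM\simeq T_x^*M$. Let $\tilde\chi\in C_c^\infty(0,\infty)$
equal $1$ on $[\frac12,2]$. For $k\ge1$ and $\ell=\ell_k$, define
$f_k:=(-\Delta)^{-1}\Gamma_k$ and
$$\psi_k(\cdot,B):=\ell^2\Op_\ell\Big(\frac{\tilde\chi(|\xi|)}{\xi\cdot B\xi}\Big)\Gamma_k,\qquad
H_k(\cdot,B):=\ell^2\Op_\ell\Big(\tilde\chi(|\xi|)
\frac{B_x\xi\otimes\xi-\xi\otimes B_x\xi}{|\xi|^2\;\xi\cdot B\xi}\Big)\Gamma_k.$$
We take real parts, and project $H_k$ on the antisymmetric tangent tensors. The symbols are
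real and even in $\xi$, so this does not change the principal symbols. Put
$K_k(\cdot,B):=\nabla f_k+\dv H_k(\cdot,B)$, where $\dv$ acts on the second index.

Every field $\ell^{i-1}\nabla^i\partial_B^j(f_k,\psi_k,H_k)$ has the form
$\ell\,\mathsf A\Gamma_k$ with $\mathsf A$ an operator at scale $\ell$. By \eqref{kernel}, two
such fields with principal symbols $\mathsf m_1,\mathsf m_2$ have at $x$ the covariance
$$\frac2{(2\pi)^4}\int\mathsf m_1\overline{\mathsf m_2}\,\frac{\chi(|\xi|)^2}{|\xi|^2}\dd\xi+O(\ell).$$
Both $K_k$ and $B_x\nabla\psi_k$ have the odd principal symbol
$\mathrm i\tilde\chi B_x\xi/(\xi\cdot B\xi)$, while that of $\ell^{-1}\partial_BH_k$ is even.
Since $|S^3|=2\pi^2$ and $\int_0^\infty\chi(s)^2\dd s/s=\log2$, we conclude that
\begin{equation}\label{layer}
\begin{gathered}
\E[K_k\otimes K_k]=\kappa\Sigma(B_x)+O(\ell),\qquad
\E[K_k\otimes\ell^{-1}\partial_BH_k]=O(\ell),\\
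\E|K_k-B_x\nabla\psi_k|^2\les\ell^2.
\end{gathered}
\end{equation}
Gaussian moments, the Sobolev embedding in $(x,B)$, and a covering of the ball
$\BB(x,R\ell)$ by $O(R^4)$ balls of radius $\ell$ give, for $R\ge1$ and $\eps>0$,
\begin{equation}\label{sup}
\sup_{\BB(x,R\ell)\times\mathcal K}|\nabla^i\partial_B^j(f_k,\psi_k,H_k)|\preceq R^\eps\ell^{1-i}.
\end{equation}

Let $\mathcal S_k$ be an averaging operator with a smooth nonnegative kernel, which is
supported in $\{\rho\le\ell_k\}$ and has $i$-th derivatives $O(\ell_k^{-4-i})$. Starting
from $J_0=0$, define
\begin{gather*}
A_k:=D^2F(t_k,J_k),\qquad B_k:=\mathcal S_k(w_k^{p-2}A_k^{-1}),\qquad
a_k:=\mathcal S_k(w_k^{p-2}),\\
I_k:=\nabla f_{k+1}+\dv\big[H_{k+1}(\cdot,B_k(\cdot))\big],\qquad
\zeta_k:=a_k\,\psi_{k+1}(\cdot,B_k(\cdot)),\qquad\varphi_k:=\sigma^{p-1}\zeta_k.
\end{gather*}
The $N\times N$ matrix $A_k(x)$ preserves $T_xM$. Inside $\mathcal H$ and $\Sigma$ we mean
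its restriction to $T_xM$.

The double divergence of an antisymmetric tensor vanishes, so $-\dv I_k=\Gamma_{k+1}$.
Deterministically, $B_k\in\mathcal K$ and $|\nabla^iB_k|\les\ell_k^{-i}$. Thus \eqref{sup}
gives
\begin{equation}\label{supJ}
\sup_{\BB(x,R\ell_k)}|\nabla^iI_k|\preceq R^\eps\ell_k^{-i},\qquad\text{and by summation}\qquad
\sup_{\BB(x,R\ell_k)}|\nabla J_k|\preceq R^\eps2^k.
\end{equation}
So $J_k$ oscillates by $\cO(1)$ on $\BB(x,\ell_k)$, and by \eqref{peetre}
\begin{equation}\label{coef}
|B_k-w_k^{p-2}A_k^{-1}|+\ell_k|\nabla B_k|\preceq w_k^{-1},\qquad
|a_k-w_k^{p-2}|+\sum_{i=1}^2\ell_k^i|\nabla^ia_k|\preceq w_k^{p-3}.
\end{equation}
Let $\E_k$ be the conditional expectation given $\Gamma_1,\dots,\Gamma_k$. Under $\E_k$, the
fields $I_k$ and $\zeta_k$ are centered Gaussian. Burkholder's inequality gives
$J_k-J_m\preceq\sqrt{k-m}$, and the rest of (i) follows from \eqref{sup}--\eqref{coef}.

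We record three estimates for one step of the recursion. By the chain rule, $I_k(x)$ is
$K_{k+1}(x,B_k(x))$ plus a contraction of $\partial_BH_{k+1}$ with $\nabla B_k$. By
\eqref{layer}, its conditional covariance is
$$C_k=\kappa\Sigma((B_k)_x)+O(\ell_k+\ell_k^2|\nabla B_k|^2),$$
which is bounded. By \eqref{min}, the derivative of $B\mapsto A_k:\Sigma(B)$ vanishes at
$B=w_k^{p-2}A_k^{-1}$. Hence \eqref{layer} and \eqref{coef} yield
\begin{align}
C_k&=\kappa\Sigma(A_k^{-1})+O(\ell_k)+\cO(w_k^{-1}),\label{C1}\\
A_k:C_k&=\kappa\mathcal H(A_k)+\cO(\ell_kw_k^{p-2}+w_k^{p-4}),\label{C2}\\
\nabla\zeta_k&=A_kI_k+\cO(\ell_kw_k^{p-2}+w_k^{p-3}).\label{C3}
\end{align}
Finally, odd conditional moments of $I_k$ vanish. So for $\mathcal G$ of order $m$, Taylor's
formula and \eqref{peetre} give
\begin{equation}\label{step}
\E_k\mathcal G(t_{k+1},J_{k+1})-\mathcal G(t_k,J_k)
=\big(\tfrac12C_k:D^2\mathcal G-\kappa\partial_t\mathcal G\big)(t_k,J_k)+O(w_k^{m-4}).
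\end{equation}

\subsection{Estimate of negative moments: proof of (ii)}

Let $U_k:=U(t_k,J_k)$, which is bounded. By \eqref{U}, \eqref{C1} and \eqref{step}, there
are $0\le\cY_k\preceq1$ with
$$\E_kU_{k+1}-U_k\le w_k^{-2}U_k\big(-\kappa\alpha+C\ell_k+\cY_k/w_k\big)
\le C\ell_kU_k+C\cY_k1_{\{\cY_k>\kappa\alpha\sqrt{t_k}\}}.$$
Fix $\gamma\in(0,1)$ and let $k_*$ be the last index with $t_{k_*}\ge n^\gamma$. For
$k\le k_*$, the last term has $L^1$ norm $O(n^{-q})$ for every $q$. As $U_0\sim n^{-\beta/2}$,
iteration gives $\|U_k\|_1\les n^{-\beta/2}$, that is, $\|\Lambda_k^\beta\|_1\les1$ for
$k\le k_*$.

For $k>k_*$, (i) gives $w_{k_*}\preceq w_k+n^{\gamma/2}$. Since $\Lambda_k\le2\sqrt n$,
$$\Lambda_k^{1-\gamma}\le2\big(\Lambda_k\wedge n^{(1-\gamma)/2}\big)\preceq\Lambda_{k_*}.$$
As $\gamma$ is arbitrary, H\"older's inequality gives $\|\Lambda_k^{\beta'}\|_1\les1$ for all
$k$ and all $\beta'<\beta$. This is (ii).

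\subsection{Estimate of the energy: proof of (iii)}

Let $\mathcal E_k:=\mu(\sigma^pF(t_k,J_k))$. Since $\kappa n=\log T/(8\pi^2)+O(1)$,
$$\mathcal E_0=\cost(L,p)(\log T)^{p/2}+O(n^{p/2-1}).$$
By \eqref{F}, \eqref{C2}, \eqref{step} and \eqref{weights},
$$\E_kF(t_{k+1},J_{k+1})-F(t_k,J_k)\preceq\ell_kw_k^{p-2}+t_k^{\alpha/2-1}w_k^{p-2-\alpha}
\preceq\big(\ell_k+t_k^{\alpha/2-1}n^{-\alpha/2}\big)\omega_k.$$
The coefficients of $\omega_k$ have a bounded sum, so (ii) gives
$\sum_k\E|\E_k\mathcal E_{k+1}-\mathcal E_k|\les n^{p/2-1}$.

For the martingale part, write $\Gamma_{k+1}=\sqrt2\,\Pi_{k+1}(-\Delta)^{-1/2}\mathsf g$, with
$\mathsf g$ a standard Gaussian vector in a finite dimensional subspace of $L^2$. Given
$B_k$, the linear map $\mathsf g\mapsto I_k$ has norm $\les\ell_k^2$ on $L^2$. This follows from
the $L^2$ bound for operators at scale $\ell_{k+1}$ and the Sobolev embedding in $B$. Also
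$|DF(t_k,J_k)|\les w_k^{p-2}|J_k|\preceq(k+1)n^{p/2-1}$ by \eqref{weights}. The Gaussian
Poincar\'e inequality therefore yields
$$\|\mathcal E_{k+1}-\E_k\mathcal E_{k+1}\|_{L^2(\PP)}\les\ell_k^2\|DF(t_{k+1},J_{k+1})\|_2
\les\ell_k^2(k+1)n^{p/2-1}.$$
Hence $\E|\mathcal E_n-\mathcal E_0|\les n^{p/2-1}$. It remains to note that
$\sigma^pF(1,J_n)=F(\sigma^2,\sigma J_n)=F(1,\sigma J_n)+O(w_n^{p-2})$.

\subsection{Estimates on the potential: proof of (iv)}

Let $e_k:=\sum_{m<k}\nabla\zeta_m-DF(t_k,J_k)$, so that $e_0=0$. Differentiating the equation
for $F$ gives $\partial_tDF=\frac12\Sigma((D^2F)^{-1}):D^3F$. So \eqref{C3}, \eqref{C1} and
\eqref{step} imply
$$e_{k+1}-e_k\preceq w_k^{p-3}+\ell_kw_k^{p-2},\qquad
\E_k[e_{k+1}-e_k]\preceq w_k^{p-4}+\ell_kw_k^{p-2}.$$
For $S=1,2,4,\dots$ with $S^2\le t_0$, consider the block of the $O(S^2)$ indices $k<n$ with
$S^2\le t_k<4S^2$, and let $k_S$ be its first element. In this block $J_k-J_n\preceq S$, so
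$$w_k\asymp w_{k_S}\asymp S+w_n,\qquad\ell_kw_k\preceq\ell_k\sqrt n\les\ell_k^{1/2}S.$$
Divide the increments of $e_k$ by $Sw_{k_S}^{p-3}$, which is known at the start of the
block. Their martingale parts become $\cO(S^{-1}+\ell_k^{1/2})$ and their predictable parts
$\cO(S^{-2}+\ell_k^{1/2})$. By the inequalities of Burkholder and Minkowski, the sum of the
original increments over the block is therefore
$$\preceq Sw_{k_S}^{p-3}\preceq S^\eps(S+w_n)^{p-2-\eps}
\les S^\eps w_n^{p-2-\eps}\Lambda_n^{(p-2)^+},\qquad0<\eps\le1.$$
Summing over $S\les\sqrt n$ gives $e_n\preceq w_n^{p-2}\Lambda_n^{(p-2)^++\eps}$. Now
$$\nabla\varphi=\sigma^{p-1}e_n+DF(\sigma^2,\sigma J_n)+\nabla(\sigma^{p-1})\sum_k\zeta_k.$$
The second term is $DF(1,\sigma J_n)+O(w_n^{p-3})$. By \eqref{weights}, the third is
$\preceq n^{p/2-1}\preceq w_n^{p-2}\Lambda_n^{(p-2)^+}$. This proves \eqref{EL}.

For \eqref{Tay}, let $R:=1+\operatorname{diam}M$, $0\le m\le n$, $k<n$ and $l:=k\wedge m$. We have
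$$|J_k(z)-J_n(x)|\le|J_l(z)-J_l(x)|+\sum_{l\le i<n}\big(|I_i(z)|+|I_i(x)|\big).$$
By \eqref{supJ}, the supremum of this over $z\in\BB(x,2R\ell_l)$ is $\preceq2^{\eps(n-l)}$ for
every $\eps>0$, and so is $\sqrt{t_k}$. Together with \eqref{peetre} and \eqref{sup}, this
gives, for every $\eps>0$,
$$\sup_{\BB(x,R\ell_m)}|\nabla^i\varphi_k|\preceq2^{\eps(n-l)}\ell_k^{1-i}w_n(x)^{p-2},\qquad i=1,2.$$
Use $i=2$ for $k<m$ and $i=1$ for $k\ge m$. For small $\eps$, the supremum of the numerator
in \eqref{Tay} over $|v|\le R\ell_m$ is then $\preceq\ell_m2^{2\eps(n-m)}w_n(x)^{p-2}$.
Dividing by $\ell_m2^{3\eps(n-m)}$ and summing over $m$ proves \eqref{Tay} with $3\eps$ in
place of $\eps$. \qed

\section{An almost optimal transport map}\label{S5}

We work on the probability space of Proposition \ref{P3}. Fix
$q_0\in(1,\beta/(\beta-\alpha))$. Fix also $\eps\in(0,\bar p-1)$ so small that
\begin{equation}\label{eps}
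\big((p-2)^++\eps\big)\frac{\bar p}{\bar p-1-\eps}\le2(p-2)^++\alpha.
\end{equation}

\begin{proposition}\label{P5}
There are a random map $Y:M\to M$, random fields $\Theta$ and $\cY\ge0$, a random function
$G$ on $M\times M$ and a random variable $\mathcal M$ such that
\begin{equation}\label{M}
\E\big|\mathcal M-\cost(L,p)(\log T)^{p/2}\big|+\|\cY\|_{q_0}\les n^{p/2-1},\qquad
\ang\Theta\asymp w_n(Y),
\end{equation}
and the following holds. For every probability $\nu$ and every coupling $\pi$ of $\mu$ and
$\nu$,
\begin{equation}\label{id}
T^{p/2}\int\rho^p\dd\pi=\mathcal M+\sqrt T(\nu-\mu_T)(\varphi)+\int G\dd\pi.
\end{equation}
Moreover, with $\mathsf d(x,z):=\sqrt T\rho(Y(x),z)$, we have for all $x,z\in M$
\begin{equation}\label{gap}
c\ang{\Theta(x)}^{p-2}\mathsf d(x,z)^{\bar p}-\cY(x)\le G(x,z)\le\cY(x)(1+\mathsf d(x,z))^{p+2}.
\end{equation}
\end{proposition}

The map $Y$ will be the flow of the following path of densities.

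\begin{lemma}\label{L5}
There are positive probability densities $u_s$ with respect to $\mu$ and vector fields $j_s$,
of class $C^1$ on $M$ and piecewise smooth and continuous in $s\in[0,n]$, such that $u_0=1$,
$j_0=0$, $\sqrt T(u_s-1)=-\dv_\mu j_s$, and
\begin{equation}\label{path}
j_s-\sigma J_{\lceil s\rceil}\preceq1,\quad\partial_sj_s\preceq1,\quad\nabla j_s\preceq2^s,\quad
u_s-1\preceq2^{s-n},\quad1/u_s\preceq1.
\end{equation}
Moreover, for every $q\in[2,\infty)$,
\begin{gather}
\E[\W_q^q(u_n\mu,\mu_T)]\les T^{-q/2},\label{Wq}\\
\E\big|\eta(\varphi)-\mu(\sigma J_n\cdot\nabla\varphi)\big|\les n^{p/2-1}.\label{orth}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the residuals.} For $1\le k\le n$ put
$$R_k:=\eta_k+\dv(\e^{V/2}J_k)=\eta_k-\e^{V/2}\sum_{m=1}^k\Gamma_m+\nabla\e^{V/2}\cdot J_k.$$
It has integral zero, and $R_k\preceq2^k$. Recall that $\Gamma_m\preceq2^m$, that
$\Gamma_m=-\Delta f_m$ with $f_m\preceq\ell_m$, and that $I_m$ is the divergence of a tensor
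of size $\cO(\ell_m)$. Integrating by parts when $m>i$, we get
$$\ell_i\|\Pi_i(\e^{V/2}\Gamma_m)\|_q\les2^{-|i-m|},\qquad
\ell_i\|\Pi_i(\nabla\e^{V/2}\cdot I_m)\|_q\les\ell_i\wedge\ell_m.$$
For $i\le k$ we combine this with \eqref{b} and \eqref{d}. For $i>k$ we use $R_k\preceq2^k$.
The result is
\begin{equation}\label{R}
\sum_{i\ge0}\ell_i\|\Pi_iR_k\|_q\les1,\qquad\text{and hence}\qquad\nabla(-\Delta)^{-1}R_k\preceq1.
\end{equation}
The Calder\'on--Zygmund inequality also gives $\nabla^2(-\Delta)^{-1}R_k\preceq2^k$.

The difference in \eqref{orth} is $R(\varphi)=\sum_i\int\Pi_iR\;\Pi_i\varphi\dd\vol$, where
$R:=R_n+\eta-\eta_n$. By Proposition \ref{P4}(i) and (ii),
$$\|\Pi_i\varphi\|_{q_0}\les n^{p/2-1}\sum_{k<n}\ell_k\wedge\frac{\ell_i^2}{\ell_k}
\les n^{p/2-1}\ell_i\,(1\wedge2^{n-i}).$$
Let $q$ be conjugate to $q_0$. By \eqref{R} and \eqref{b},
$\sum_{i\le n}\ell_i\|\Pi_iR\|_q\les1$. For $i>n$, \eqref{c} and $R_n-\eta_n\preceq2^n$ give
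$\ell_i\|\Pi_iR\|_q\les2^{(1-\delta)(i-n)}$. H\"older's inequality now proves \eqref{orth}.

\emph{Step 2: the path.} The field $\tilde\jmath_k:=\sigma J_k+\e^{-V}\nabla(-\Delta)^{-1}R_k$
is $C^1$ and solves $\sqrt T(\tilde u_k-1)=-\dv_\mu\tilde\jmath_k$. By Step 1 and \eqref{a},
$$\tilde\jmath_k-\sigma J_k\preceq1,\qquad\nabla\tilde\jmath_k\preceq2^k,\qquad
\tilde u_k-1\preceq2^{k-n}.$$
Define
$$u_s:=\e^{-s}+\int_0^s\e^{r-s}\tilde u_{\lceil r\rceil}\dd r,\qquad
j_s:=\int_0^s\e^{r-s}\tilde\jmath_{\lceil r\rceil}\dd r.$$
Since $J_k-J_m\preceq\sqrt{k-m}$ and $\partial_sj_s=\tilde\jmath_{\lceil s\rceil}-j_s$, the first
four bounds in \eqref{path} follow. For the last, note that $u_s\ge\e^{-s}$, and that
$u_s\ge\e^{-i-2}\tilde u_{\lfloor s\rfloor-i}$ for integers $0\le i\le s-1$. The set where
$\tilde u_{\lfloor s\rfloor-i}<\frac12$ has $\PP\otimes\mu$-measure $\les2^{-qi}$ for every
$q$. Hence $(\PP\otimes\mu)(u_s<\e^{-i-3})\les2^{-qi}$ for all $i\ge0$ and all $q$, which
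means that $1/u_s\preceq1$.

Finally, apply the Benamou--Brenier bound along $(1-r)^qu_n+(1-(1-r)^q)\tilde u_n$,
$r\in[0,1]$. As in Ledoux's inequality \cite{Le}, it gives
$$\W_q^q(u_n\mu,\tilde u_n\mu)\le q^qT^{-q/2}\mu\big(|\tilde\jmath_n-j_n|^qu_n^{1-q}\big).$$
Running the diffusion generated by $\hat L$ for time $\ell_n^2$ shows that
$\W_q(\tilde u_n\mu,\mu_T)\les\ell_n$. This proves \eqref{Wq}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P5}]
\emph{Step 1: the flow.} Let $Y_s$ solve
$$\partial_sY_s=T^{-1/2}\,\frac{\partial_sj_s}{u_s}(Y_s),\qquad Y_0(x)=x,$$
and put $Y:=Y_n$. By the continuity equation, $(Y_s)_\#\mu=u_s\mu$. Since $u_s\preceq1$, every
relation $\preceq$ remains true after composition with $Y_s$. By Proposition \ref{P4}(ii)
and H\"older's inequality, any field which is $\cO(\omega_k(Y_s))$ has $L^{q_0}$ norm
$\les n^{p/2-1}$.

Let $\gamma_0:=1/(2p+4)$ and $0<\gamma<\gamma_0(\bar p-1-\eps)$. Let $E\subset\Omega\times M$
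be the set where
$$\sqrt T\int_0^n|\partial_sY_s|\dd s+|\nabla\varphi(Y)|+\Upsilon(Y)\le T^\gamma.$$
The left hand side is $\cO(n^C)$ for some $C$, so $1_{E^c}\preceq T^{-q}$ for every $q$. All
the quantities below, including $\sup_z|G(\cdot,z)|$, are $\cO(T^C)$ for some $C$. It is thus
enough to prove the estimates on $E$.

Put $\Theta_s(x):=-\sqrt T\exp_{Y_s(x)}^{-1}x$ on $E$, $\Theta_s:=0$ off $E$, and
$\Theta:=\Theta_n$. The Hessian of $\rho(x,\cdot)^2/2$ is $\Id+O(\rho^2)$, and
$\rho(x,Y_s)^2\le T^{-1/2}$ on $E$. So the covariant derivative of $\Theta_s-j_s(Y_s)$ along
$Y_s$ is
$$\Big(\frac{\Id+O(T^{-1/2})-T^{-1/2}\nabla j_s}{u_s}-\Id\Big)\partial_sj_s\preceq2^{s-n},$$
all fields being evaluated at $Y_s$. Integrating,
\begin{equation}\label{disp}
\Theta_s-j_s(Y_s)\preceq2^{s-n}.
\end{equation}
In particular $\Theta-(\sigma J_n)(Y)\preceq1$ and $\ang\Theta\asymp w_n(Y)$.

\emph{Step 2: the cost of the flow.} Write $F_1:=F(1,\cdot)$ and $k:=\lceil s\rceil$. As $F_1$
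is radial, the Gauss lemma and \eqref{disp} give
$$\partial_sF_1(\Theta_s)=\sqrt T\,DF_1(\Theta_s)\cdot\partial_sY_s
=\frac{\partial_s[F_1(j_s)]}{u_s}(Y_s)+\cO\big(2^{s-n}\ang{J_k(Y_s)}^{p-2}\big).$$
The first term on the right has $\mu$-integral $\partial_s\mu(F_1(j_s))$. For the second,
$\ang{J_k}^{p-2}\le\sqrt{t_k}\,w_k^{p-2}\preceq\sqrt{t_k}\,\omega_k$ and
$\int_0^n2^{s-n}\sqrt{t_{\lceil s\rceil}}\dd s\les1$. Hence
\begin{equation}\label{flowcost}
\E\big|\mu(F_1(\Theta))-\mu(F_1(j_n))\big|\les n^{p/2-1}.
\end{equation}
Define
\begin{align*}
G(x,z)&:=T^{p/2}\rho(x,z)^p-F_1(\Theta(x))-\sqrt T\big(\varphi(z)-\varphi(Y(x))\big),\\
\mathcal M&:=\mu(F_1(\Theta))+\sqrt T(\mu_T-u_n\mu)(\varphi)
=\mu(F_1(\Theta))+\eta(\varphi)-\mu(j_n\cdot\nabla\varphi).
\end{align*}
Then \eqref{id} is an identity. By \eqref{EL}, \eqref{weights} and \eqref{path},
$$F_1(j_n)=F_1(\sigma J_n)+(j_n-\sigma J_n)\cdot\nabla\varphi+\cO(\omega_n).$$
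So the bound on $\mathcal M$ in \eqref{M} follows from \eqref{flowcost}, \eqref{orth} and
Proposition \ref{P4}(iii).

\emph{Step 3: proof of \eqref{gap}.} For all $\xi,v\in\R^4$,
\begin{equation}\label{breg}
c|v|^{\bar p}-C\le\frac{|\xi+v|^p-F_1(\xi)-DF_1(\xi)\cdot v}{\ang\xi^{p-2}}\le C(1+|v|)^{p+2}.
\end{equation}
Indeed, by \eqref{F}, with $F_1(\xi+v)$ in place of $|\xi+v|^p$ the numerator is
$\sim|v|^2(\ang\xi+|v|)^{p-2}$. The replacement costs $O(\ang{\xi+v}^{p-2})$. This is
$\les(\ang\xi+|v|)^{p-2}$ if $p\ge2$, and $\les\ang\xi^{p-2}(1+|v|)^{2-p}$ if $p<2$, where
$2-p<p$. In both cases it can be absorbed.

Write $z=\exp_{Y(x)}(v/\sqrt T)$ with $|v|=\mathsf d(x,z)$. Suppose first that
$|v|\le T^{\gamma_0}$. In normal coordinates at $Y(x)$ we find
$\sqrt T\rho(x,z)=|\Theta+v|(1+O(T^{2\gamma_0-1}))$, so that
$T^{p/2}\rho(x,z)^p=|\Theta+v|^p+O(T^{-1/2})$. By \eqref{EL}, \eqref{Tay} and \eqref{disp},
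$$\big|\sqrt T(\varphi(z)-\varphi(Y))-DF_1(\Theta)\cdot v\big|
\le\ang\Theta^{p-2}\mathcal Z\,(1+|v|)^{1+\eps},\qquad
1\le\mathcal Z\preceq\Lambda_n(Y)^{(p-2)^++\eps},$$
with $\mathcal Z$ independent of $z$. By \eqref{breg} and Young's inequality, \eqref{gap} holds
with
$$\cY=C\ang\Theta^{p-2}\mathcal Z^{\bar p/(\bar p-1-\eps)}+n^{p/2-1}.$$
This field is $\cO(\omega_n(Y))$ by \eqref{eps} and \eqref{weights}.

Suppose now that $|v|>T^{\gamma_0}$. On $E$ we have $|\Theta|\le T^\gamma$,
$\sqrt T\rho(x,z)\sim|v|$ and $\sqrt T|\varphi(z)-\varphi(Y)|\les T^\gamma|v|^{1+\eps}$. By the
choice of $\gamma$, $G\sim|v|^p$. Since
$\ang\Theta^{p-2}|v|^{\bar p}\le|v|^p\le T^{-2\gamma_0}|v|^{p+2}$, \eqref{gap} holds again.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S6}

Put
$$\mathcal R:=n^{1-p/2}\big(T^{p/2}\W_p^p(\mu_T,\mu)-\cost(L,p)(\log T)^{p/2}\big).$$
Since $n\sim\log T$, we have to show that $\E|\mathcal R|\les1$ and that
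$\inf_a\E|\mathcal R-a|\ge c$.

\subsection{The upper bound}

Fix a large $q$. Let $\pi_0$ be the coupling of $\mu$ and $\mu_T$ obtained by following $Y$
with a $\W_q$-optimal plan from $u_n\mu$ to $\mu_T$. By \eqref{Wq},
$\E\int\mathsf d^q\dd\pi_0\les1$. By \eqref{id} and \eqref{gap} with $\nu=\mu_T$,
$$-\mu(\cY)\le T^{p/2}\W_p^p(\mu_T,\mu)-\mathcal M\le\int\cY(1+\mathsf d)^{p+2}\dd\pi_0.$$
Now \eqref{M} and H\"older's inequality give $\E|\mathcal R|\le C_0$, with $C_0$ independent of
the starting point.

\subsection{The lower bound}

We show that a smooth displacement of $\mu_T$ by $\lambda T^{-1/2}$ raises the cost, and then
realize it by a change of drift. Fix a smooth nonconstant function $g$. For $\lambda\ge1$ let
$\Psi$ be the flow of $\nabla g$ at time $\lambda T^{-1/2}$, and let $\nu:=\Psi_\#\mu_T$. Below,
constants do not depend on $\lambda$, and $T$ is large in terms of $\lambda$.

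\emph{Step 1: the linear term in \eqref{id}.} We claim that
\begin{equation}\label{lin}
\E\big|\sqrt T(\nu-\mu_T)(\varphi)\big|\les\lambda^{1+\eps}n^{p/2-1}.
\end{equation}
Write $z=\exp_Y(v/\sqrt T)$ and $\Psi(z)=\exp_Y(v'/\sqrt T)$ along minimizing geodesics. Then
$|v'|\le|v|+C\lambda$ and $v'=v+\lambda\nabla g(Y)+O(T^{-1/2}(\lambda+|v|)^2)$. Applying
\eqref{Tay} to both points and integrating against $\pi_0$, we get
$$\E\big|\sqrt T(\nu-\mu_T)(\varphi)-\lambda\,\mu(u_n\nabla\varphi\cdot\nabla g)\big|
\les\lambda^{1+\eps}n^{p/2-1}.$$
For each $k<n$, split $u_n=1+(u_k-1)+(u_n-u_k)$ and integrate by parts:
$$\mu(u_n\nabla\varphi_k\cdot\nabla g)=\mu\Big(-\varphi_k\hat Lg+(u_k-1)\nabla\varphi_k\cdot\nabla g
+T^{-1/2}(j_n-j_k)\cdot\nabla(\nabla\varphi_k\cdot\nabla g)\Big).$$
The integrand on the right is $\preceq(\ell_k+2^{k-n}\sqrt{n-k})\,\omega_k$. Summing over $k$
proves \eqref{lin}.

\emph{Step 2: the gain from convexity.} Let $\pi$ be any coupling of $\mu$ and $\nu$. Then
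$$\|\nabla g\|_\infty\int\mathsf d\dd\pi\ge\sqrt T(\nu-u_n\mu)(g)
=\lambda\mu_T(|\nabla g|^2)+\sqrt T(\mu_T-u_n\mu)(g)+O(\lambda^2T^{-1/2}).$$
By the upper bound, $\mu_T(|\nabla g|^2)\to\mu(|\nabla g|^2)>0$ in probability. By \eqref{Wq},
the second term on the right is bounded in $L^1(\PP)$. Next, H\"older's inequality gives
$$\int\ang\Theta^{p-2}\mathsf d^{\bar p}\dd\pi\ge n^{p/2-1}\Big(\int\mathsf d\dd\pi\Big)^{\bar p}
\mu\Big(\big(\ang\Theta/\sqrt n\big)^{\frac{2-p}{\bar p-1}}\Big)^{1-\bar p}.$$
The last integrand is $\preceq\Lambda_n(Y)^{(p-2)^+}$, so it is bounded in
$L^1(\PP\otimes\mu)$. Insert these bounds and \eqref{lin} in \eqref{id} and \eqref{gap}. By
Markov's inequality, with probability at least $\frac12$,
\begin{equation}\label{gain}
n^{1-p/2}\big(T^{p/2}\W_p^p(\Psi_\#\mu_T,\mu)-\cost(L,p)(\log T)^{p/2}\big)
\ge c\lambda^{\bar p}-C\lambda^{1+\eps}\ge2\lambda,
\end{equation}
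provided that $\lambda$ is large enough.

\emph{Step 3: change of drift.} Write $\Psi_\#\mu=\e^{V'}\vol$, and put $Z':=\e^{V-V'}Z$ and
$L':=\Delta+\nabla V'\cdot\nabla+Z'$. Then $\dv(\e^{V'}Z')=0$ and
$$\|V'\|_{C^2}+\|Z'\|_{C^1}\les1,\qquad\|V'-V\|_{C^1}+\|Z'-Z\|_\infty\les\lambda T^{-1/2}.$$
Our constants depend on $V$ and $Z$ only through a bound for $\|V\|_{C^2}+\|Z\|_{C^1}$. So
\eqref{gain} applies to $L'$, whose invariant measure is $\Psi_\#\mu$. We also have
$$\W_p(\Psi_\#\mu_T,\Psi_\#\mu)\le(1+C\lambda T^{-1/2})\W_p(\mu_T,\mu),\qquad
|\cost(L',p)-\cost(L,p)|\les\lambda T^{-1/2}.$$
Hence $\PP'(\mathcal R\ge\lambda)\ge\frac12$, where $\PP'$ is the law on $[0,T]$ of the
$L'$-diffusion started at $x$. The two drifts differ by $O(\lambda T^{-1/2})$, so Girsanov's
theorem gives $\E^x[(\mathrm d\PP'/\mathrm d\PP^x)^2]\le\e^{C\lambda^2}$. By the
Cauchy--Schwarz inequality,
$$\PP^x(\mathcal R\ge\lambda)\ge\tfrac14\e^{-C\lambda^2}.$$
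On the other hand, $\PP^x(\mathcal R\le2C_0)\ge\frac12$. Fix $\lambda\ge2C_0+2$ large enough for
\eqref{gain}. For any $a\in\R$ we have $|\mathcal R-a|\ge1$ on one of these two events.
Therefore $\E^x|\mathcal R-a|\ge\frac14\e^{-C\lambda^2}$, which finishes the proof of
\eqref{main}. \qed

\end{document}
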